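# Residual Conductivities of Extended-s Superconductors at the Merging of Nodes

Claude

*Autonomous unpublished manuscript*

Impurities can merge and then remove the accidental nodes of an extended-s superconductor. We obtain the $T\to0$ charge and heat conductivities through this process in closed form, within the self-consistent $t$-matrix approximation with all ladder corrections. For shallow nodes the result covers nonmagnetic impurities of arbitrary range and strength, from the clean limit to the opening of the gap. The conductivities scale inversely with concentration only in a narrow window around the merging point. There, for point impurities and isotropic Fermi velocity, they reach a universal fraction $Q_*\simeq0.541$ of their normal-state values, although the residual density of states tends to zero. For extended impurities, thermal vertex corrections survive the dilute limit and the Lorenz ratio varies with concentration. For a harmonic gap with point impurities we prove $\kappa_0/\kappa_N\le Q_*+[N(0)/N_0]^2$ at every node depth, concentration and phase shift. The constant is optimal.

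*Introduction.* The response of residual heat conduction to disorder is a standard experimental test of whether gap nodes are accidental. [1] In a d-wave state the residual conductivity is independent of the scattering rate $\Gamma$ in the dilute limit. [2,3] Durst and Lee showed that vertex corrections spoil this universality for charge but not for heat. [4] In an extended-s state, disorder eventually removes the nodes. [5–7] Borkowski, Hirschfeld and Putikka concluded that the low-temperature conductivities of such a state are large and proportional to $1/\Gamma$. [8] Their estimate assumes well-defined quasiparticles, so it applies at temperatures above the impurity bandwidth.

The closest treatment of the strict $T\to0$ limit is that of Mishra, Vorontsov, Hirschfeld and Vekhter. [9] They found numerically, for point impurities, that $\kappa_0/T$ rises with disorder, peaks and then vanishes. They explained the rise by a nodal formula with a renormalized gap slope, which diverges when the nodes merge. Scaling near nascent nodes has been discussed in Refs. [10,11]. For merging Dirac points, the self-consistent density of states [12] and the conductivity away from zero energy [13] are known. To our knowledge, neither the height of the peak nor the vertex corrections in this region have been determined. We derive both, as part of the whole doping curve.

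We work throughout in two dimensions, in the quasiclassical self-consistent $t$-matrix approximation used in Refs. [8,9]. Localization, rare regions, inelastic scattering and Fermi-liquid corrections are not included. We set $\hbar=k_B=1$.

*Consequences of node merging.* We take

$$\Delta_k=\Delta_0(f_k-\eta).\tag{1}$$

The Fermi surface may have several sheets. It is invariant under fourfold rotation, as is the smooth function $f$. We assume that $f$ vanishes only at four rotation-related points $k_1,\dots,k_4$, and that these are nondegenerate minima. For small $\eta>0$ there is a pair of nodes near each $k_j$. Other sheets may have either sign, and we write $S_k=\operatorname{sgn}f_k$. The parameters $\Delta_0$ and $\eta$ are those of the doped sample, so the gap equation is not needed.

Brackets $\langle\cdots\rangle$ denote the Fermi-surface average weighted by the density of states. With $y=\pm\sqrt f$ as a local coordinate, the four minima together carry weight $A\,dy$. For example, $A=1/\pi$ for $f=\cos^22\phi$ on a cylinder.

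A rough argument shows why merging matters. With a zero-energy broadening $\gamma$ and a renormalized gap $\tilde\Delta_k$, put $\Omega_k=(\gamma^2+\tilde\Delta_k^2)^{1/2}$. Self-consistency requires $\langle1/\Omega\rangle\sim1/\Gamma$, while the bare conductivity is proportional to $\langle\gamma^2/\Omega^3\rangle$. At a linear node the first average exceeds the second by a large logarithm. At a quadratic node they are comparable, so the conductivity should be of order $1/\Gamma$.

The limit we study is $\Gamma/\Delta_0\to0$ and $\eta\to0$, at any relative rate, with $f$ and the impurity potential fixed. The symbol $o(1)$ refers to this limit and is uniform in the relative rate.

*Single-particle properties.* Let $\Gamma=n_i/\pi N_0$, where $n_i$ is the impurity density and $N_0$ is the density of states per spin. An impurity is described by a smooth, real, symmetric, fourfold-invariant kernel $V(k,k')$, its reactance matrix in units of $1/\pi N_0$. A point impurity has $V=1/c$, with $c$ the cotangent of the phase shift. Products of kernels include a Fermi-surface average.

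After multiplication by $\tau_3$ and a rotation in Nambu space, the propagator at frequency $i\omega$ is $\mathcal G=(i\Omega_kg_k-\xi)^{-1}$, with $g_k=\tau_3\cos\theta_k+\tau_1\sin\theta_k$. The self-consistency equations are

$$\Omega_kg_k\equiv\gamma_k\tau_3+\tilde\Delta_k\tau_1=\omega\tau_3+\Delta_k\tau_1+i\Gamma\hat t(k,k),\qquad \hat t=(1+iVg)^{-1}V.\tag{2}$$

The scalar part of $\hat t(k,k)$ is absorbed in $\xi$. We need the causal solution ($\cos\theta\ge0$), continued from large $\omega$ to $\omega\to0^+$.

For $g=S\tau_1$ we have $\hat t=\operatorname{Re}t+i\tau_1\operatorname{Im}t$, where $t=(1+iVS)^{-1}V$ is a complex symmetric kernel. We make two assumptions about the impurity:

- The kernel $t$ exists, so there is no bound state exactly at zero energy. This is automatic if $S\equiv1$, including at unitarity.
- Neighbouring minima are connected by scattering: $t(k_1,k_2)\ne0$.

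As in Ref. [4], only the amplitudes between the four special points matter. Put $w_{jl}=\Gamma|t(k_j,k_l)|^2$ and $w'_{jl}=\Gamma\operatorname{Re}[t(k_j,k_l)^2]$, and define

$$\Gamma_0=\tfrac14\sum_lw_{1l},\quad \lambda=\frac{w_{11}-w_{13}}{4\Gamma_0},\quad \lambda'=\frac{w'_{11}-w'_{13}}{4\Gamma_0},\quad \nu=\frac{\sum_lw'_{1l}}{4\Gamma_0}.\tag{3}$$

Then $|\lambda|,|\lambda'|<1$ and $|\nu|\le1$. The node depth to first order in $\Gamma$, and the natural energy scale, are

$$\mu_0=-\min_{k\ {\rm near}\ k_1}\,[\Delta_k-\Gamma\operatorname{Im}t(k,k)],\qquad \epsilon_*=(2A\Gamma_0)^2/\Delta_0.\tag{4}$$

With $K$ and $E$ the complete elliptic integrals of parameter $m$, define

$$p=E/K,\qquad Q=\tfrac12+(p-\tfrac12)(2m-1),\qquad d=p(1-p),$$
$$Z(m)=K^2\,[\,2m-1-2\nu(p-1+m)\,].\tag{5}$$

We will show that *the gapless solution is fixed by one parameter $m\in(0,1)$*, through

$$\frac{\mu_0}{\epsilon_*}=Z(m)+o(K^2),\qquad \gamma\simeq2\sqrt{m(1-m)}\,K^2\epsilon_*,\qquad \frac{N(0)}{N_0}\simeq\frac{\gamma}{\Gamma_0}.\tag{6}$$

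The clean limit with nodes is $m\to1$. The nodes of $\tilde\Delta$ merge at $m=\frac12$, and $N(0)$ vanishes at $m=0$.

We first check that $\hat t$ stays bounded. At $\Gamma=\eta=0$, the operator $1+iVg$ is invertible for all $\omega\in[0,\infty]$. For $\omega>0$ this holds because there are no bound states at imaginary energy, and at $\omega=0$ it is our assumption. Hence $\hat t$ is bounded in a fixed neighbourhood of the clean $g$, in the norm $\langle|\cdot|\rangle$. Within that neighbourhood the self-energy is $O(\Gamma)$, which keeps $g$ within $o(1)$ of the clean solution. By continuity in $\omega$, the solution never leaves it. In particular, $\zeta\equiv\langle|g-S\tau_1|\rangle=o(1)$ as $\omega\to0$.

Next we use the identity $\hat t[g]-\hat t[g']=-i\,\hat t[g](g-g')\hat t[g']$. The choice $g'=\tau_1g\tau_1$ gives

$$\hat t-\tau_1\hat t\tau_1=-2i\,\hat t\,(\tau_3\cos\theta)\,\tau_1\hat t\tau_1.\tag{7}$$

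The choice $g'=S\tau_1$ gives the expansion of $\hat t$ in $\zeta$. Together they yield

$$\gamma_k=\omega+\Gamma\langle|t(k,k')|^2\cos\theta_{k'}\rangle+O(\Gamma\zeta\langle\cos\theta\rangle),\tag{8}$$

$$\tilde\Delta_k=\Delta_k-\Gamma\operatorname{Im}t(k,k)-\Gamma\langle\operatorname{Re}[t(k,k')^2]\,(S-\sin\theta)_{k'}\rangle+O(\Gamma\zeta^2).\tag{9}$$

Let $U$ be the region $|y|<\rho$ around the four minima, where $\rho\to0$ so slowly that $\rho^2\gg|\eta|+\Gamma/\Delta_0$. The exterior of $U$ contributes $O(\Gamma/\Delta_0\rho)=o(1)$ to $\Gamma\langle1/\Omega\rangle$.

Put $\gamma=\omega+\Gamma_0\langle\cos\theta\rangle$. Equation (8) gives $\gamma_k=O(\gamma)$ everywhere. The exterior therefore contributes $o(\gamma)$ to $\Gamma\langle\cos\theta\rangle$, and $\gamma_k=\gamma[1+o(1)]$ in $U$. Inserting $\cos\theta=\gamma_k/\Omega_k$ in the definition of $\gamma$ gives

$$\Gamma_0\langle1/\Omega\rangle\le1+o(1),\quad\text{with equality if }\gamma>0\text{ at }\omega=0.\tag{10}$$

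The self-energy and its $k$ derivatives are $O(\Gamma)$. A change of coordinate with Jacobian $1+o(1)$ thus gives $\tilde\Delta=\Delta_0y^2-\mu$ in $U$. Write $\mu+i\gamma=Re^{i\alpha}$ and $m=\cos^2(\alpha/2)$. Since $R\ll\Delta_0\rho^2$, we may extend the integration over $x=\sqrt{\Delta_0}\,y$ to the whole line. Then $\langle1/\Omega\rangle\simeq AI/\sqrt{\Delta_0}$, where [14]

$$I=\int\frac{dx}{\sqrt{\gamma^2+(x^2-\mu)^2}}=\frac{2K(m)}{\sqrt R}.\tag{11}$$

In the gapless case, Eq. (10) now gives $R\simeq\epsilon_*K^2$.

Let an overbar denote the average with weight proportional to $1/\Omega$. Then $\overline{\cos^2\theta}=-\gamma\partial_\gamma\ln I$ and $\overline{\sin\theta\cos\theta}=\gamma\partial_\mu\ln I$. Using $\partial_\alpha\ln K=-(p-1+m)/\sin\alpha$, we find for $\mathbf n=(\cos\theta,\sin\theta)$

$$P\equiv\overline{\mathbf n\mathbf n^T}=\begin{pmatrix}Q&(p-\frac12)\sin\alpha\\(p-\frac12)\sin\alpha&1-Q\end{pmatrix}.\tag{12}$$

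The eigenvalues of $P$ are $p$ and $1-p$. Hence $\det P=d$, and $0<d<Q$.

The integral $J=\int(1-\sin\theta)\,dx$ is homogeneous of degree $\frac12$ in $(\mu,\gamma)$, with $\partial_\mu J=P_{11}I$ and $\partial_\gamma J=P_{12}I$. Euler's relation gives $J=2R(p-1+m)I$. It follows that

$$\Gamma_0\langle S-\sin\theta\rangle=2R(p-1+m)+o(R),\qquad \Gamma\zeta=O(R).$$

Equation (9) then reads $\mu=\mu_0+2\nu R(p-1+m)+o(R)$. With $\mu=R(2m-1)$, this proves Eq. (6).

If instead $\gamma\to0$ with $\omega$, Eq. (10) forbids zeros of $\tilde\Delta$. Then $\cos\theta\equiv0$, both residual conductivities vanish, and $\mu=\mu_0<0$. Equations (10) and (11) now require $\mu_0/\epsilon_*\le-\pi^2/4+o(1)$. We assign $m=0$ to this case.

Finally, the standard derivatives of $K$ and $E$ give

$$Z'(m)=\frac{K^2[(1-\nu)Q+\nu d]}{m(1-m)}>0.\tag{13}$$

So $Z$ increases from $-\pi^2/4$ to $\infty$, and $m$ is unique to leading order. Dropping the error term in Eq. (6) changes $Q$ and $d$ by $o(1)$. As $m\to1$ we have $Z\sim K^2$ and $Q\sim d\sim1/K$, so there the relative change is also $o(1)$. For isotropic Born scattering, the threshold $\mu_0=-\pi^2\epsilon_*/4$ agrees with the condition of Pokrovsky and Pokrovsky. [7]

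*Transport properties.* Let $v_n$ be the Fermi speed at the minima. Put $\sigma_*=e^2N_0v_n^2/2\Gamma_0$ and $L_0=\pi^2/3e^2$. Our main result is

$$\frac{\kappa_0}{L_0T}=\sigma_*\left[\frac{Q-\lambda d}{\mathcal D}+o(1)\right],\qquad \sigma_0=\sigma_*\left[\frac{(1-\lambda')Q+\lambda'd}{(1-\lambda)\,\mathcal D}+o(1)\right],\tag{14}$$

$$\mathcal D=1-\lambda'Q-\lambda(1-Q)+\lambda\lambda'd.$$

Here $m$ solves $Z(m)=\mu_0/\epsilon_*$, with $m=0$ if there is no solution. *If $\mu_0/\epsilon_*$ stays a fixed distance above $-\pi^2/4$, both errors are $o(Q)$.* The formulas then have vanishing relative error, down to arbitrarily small concentration.

We start from the Kubo formula $\sigma_0=-(e^2/4\pi)\sum_k\operatorname{Tr}\{[Y(\mathcal G^R-\mathcal G^A)]^2\}$, dressed by ladders. Here $Y=v_k\tau_3$, and $v_k$ is the $x$ component of the Fermi velocity. The same expression with $Y=v_k$ gives $\kappa_0/L_0T$.

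We have $\int d\xi\,\mathcal GY\mathcal G=\pi Y_\perp/\Omega$, with $Y_\perp=(Y-gYg)/2$. The retarded-retarded ladder with vertex $v_k\tau_a$ is therefore

$$\Omega_kX_k=\big[v_k\tau_a+\Gamma\langle\hat t(k,k')X_{k'}\hat t(k',k)\rangle\big]_\perp,\qquad \Pi_a=\tfrac12\operatorname{Tr}\langle v_k\tau_aX_k\rangle.\tag{15}$$

At zero energy, $\mathcal G^A=\tau_1\mathcal G^R\tau_1$, and likewise for $\hat t$. A retarded-advanced ladder with vertex $Y$ is thus a retarded-retarded ladder with vertex $Y\tau_1$. Also, the unit matrix has no perpendicular part. Hence

$$\kappa_0/L_0T=e^2N_0\Pi_1,\qquad \sigma_0=e^2N_0(\Pi_2-\Pi_3).\tag{16}$$

The matrix $X_k$ has one component along $\tau_2$ and one along $\tau_1\cos\theta-\tau_3\sin\theta$. They do not mix, because $\hat t(k',k)=\hat t(k,k')^T$ and only $\tau_2$ is antisymmetric. By Eq. (7), $\hat t=a+ib\tau_1+O(\langle\cos\theta\rangle)$, where $a+ib=t+O(\zeta)$.

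Define the kernels $W=\Gamma(a^2+b^2)$ and $W'=\Gamma(a^2-b^2)$, and abbreviate $C=\cos\theta$ and $s=\sin\theta$. Up to errors $O(\Gamma\langle C\rangle)$ in the kernels, Eq. (15) gives

$$\Pi_2=\langle v,(\Omega-W)^{-1}v\rangle,\qquad \Pi_1=\langle vC,H^{-1}vC\rangle,\qquad \Pi_3=\langle vs,H^{-1}vs\rangle,\tag{17}$$

$$H=\Omega-CW'C-sWs.$$

Multiply each operator by $\Omega^{-1/2}$ on both sides. By Eq. (10), changing a kernel by $o(\Gamma)$ changes the rescaled operator by $o(1)$ in Hilbert–Schmidt norm. Discarding the exterior of $U$ has the same effect. We may therefore replace $W$ and $W'$ by the matrices $w_{jl}$ and $w'_{jl}$.

The sources are odd under rotation by $\pi$. Since $w_{12}=w_{14}$ and $w'_{12}=w'_{14}$, these matrices act on odd vectors as the numbers $4\Gamma_0\lambda$ and $4\Gamma_0\lambda'$. In this sector the rescaled operators are bounded below by $1-\max(|\lambda|,|\lambda'|)>0$. Their inverses are thus also stable under the replacements.

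Put $\Lambda=\operatorname{diag}(\lambda',\lambda)$. The equation $Hx=v\,\mathbf b_0\cdot\mathbf n$ is now solved by $\Omega x=v\,\mathbf b\cdot\mathbf n$, with $\mathbf b=\mathbf b_0+\Lambda P\mathbf b$. In units of $v_n^2/2\Gamma_0$, the quantities $\Pi_1$ and $\Pi_3$ are the diagonal elements of $(P^{-1}-\Lambda)^{-1}$. Thus

$$\Pi_1=\frac{Q-\lambda d}{\mathcal D},\qquad \Pi_3=\frac{1-Q-\lambda'd}{\mathcal D},\qquad \Pi_2=\frac1{1-\lambda},\tag{18}$$

with $\mathcal D=\det(1-\Lambda P)$. Substitution in Eq. (16) gives Eq. (14).

It remains to sharpen the errors when $m$ is bounded away from zero, so that $Q\gtrsim1/K$. By Eq. (6), $\langle C\rangle=O(\Gamma/\Delta_0)K^2\sin\alpha$. This is $o(Q)$, because $K^3\sin\alpha$ is bounded. The kernel errors in Eq. (17) are therefore harmless. Outside $U$ we have $C^2=O(\gamma^2/\Delta_0^2\rho^4)=o(Q)$. Since $\Pi_1$ is a bounded quadratic form in $\Omega^{-1/2}vC$, its error is $o(Q)/\Gamma_0$.

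For the difference $\Pi_2-\Pi_3$, put $\psi=(\Omega-W)^{-1}v$. Completing the square in $\Pi_3$ about the trial function $s\psi$ gives the identity

$$\Pi_2-\Pi_3=\langle C\psi,\Omega C\psi\rangle-\langle C^2\psi,WC^2\psi\rangle-\langle Cs\psi,W'Cs\psi\rangle-\langle r,H^{-1}r\rangle,\tag{19}$$

where $r=CW'Cs\psi-sWC^2\psi$. Every term is a bounded quadratic form in $\Omega^{1/2}C\psi$. Moreover, $\Omega\psi=v+W\psi$ is bounded everywhere and equals $v/(1-\lambda)+o(1)$ in $U$. The error is again $o(Q)/\Gamma_0$, which completes the derivation.

Both expressions in Eq. (14) lie between positive constant multiples of $\sigma_*Q$. Hence *the residual conductivities are of order $1/\Gamma$ precisely when $\mu_0/\epsilon_*$ stays bounded and away from the threshold on its gapless side.* This window has width of order $\Gamma^2/\Delta_0$ in $\mu_0$.

On the clean side of the window, $Q\simeq d\simeq(\epsilon_*/\mu_0)^{1/2}$. The thermal vertex correction cancels, and

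$$\kappa_0/L_0T\simeq e^2N_0v_n^2A/\sqrt{\Delta_0\mu_0}.\tag{20}$$

This is the nodal formula of Ref. [9], and Eq. (14) shows how its divergence is cut off. Inside the window the thermal vertex correction is of order one, in contrast to the dilute d-wave case. [4] For $m=\lambda=\lambda'=\frac12$, it raises $\kappa_0$ by a factor of $1.46$. On the dirty side, $Q\simeq3m/2$ and $d\simeq m/2$, so both scaling functions vanish linearly at the threshold.

The Lorenz ratio $L=\kappa_0/\sigma_0T$ is

$$\frac L{L_0}=\frac{(1-\lambda)(Q-\lambda d)}{(1-\lambda')Q+\lambda'd}\ \longrightarrow\ \begin{cases}(1-\lambda)^2,& m\to1,\\[4pt] \dfrac{(1-\lambda)(3-\lambda)}{3-2\lambda'},& m\to0.\end{cases}\tag{21}$$

In the Born limit $\lambda'=\lambda$, and the first value reproduces the vertex factor in Eq. (3.29) of Ref. [4]. In that limit the clean-limit Lorenz ratio determines the whole curve. A ratio of $1/4$ in clean samples, for instance, becomes $5/8$ at the threshold.

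*Example: point impurities.* Take $S\equiv1$. Then

$$\Gamma_0=\Gamma_N\equiv\frac{\Gamma}{1+c^2},\qquad \lambda=\lambda'=0,\qquad \nu=\frac{c^2-1}{c^2+1},\qquad \mu_0=\eta\Delta_0-\Gamma_N.$$

For an isotropic Fermi velocity, $\sigma_*$ is the normal-state conductivity, and

$$\kappa_0/\kappa_N=\sigma_0/\sigma_N=Q(m)+o(1).\tag{22}$$

The ratio is exactly $\frac12$ when the nodes merge. It exceeds $\frac12$ only for $\frac12<m<0.83$. Standard tables [15] give its maximum as

$$Q_*\equiv\max_mQ\simeq0.541\qquad\text{at } m\simeq0.67.$$

*The peak height depends neither on the phase shift nor on the shape of the gap.* At the peak, $\gamma\simeq3.9\,\epsilon_*$, so $N(0)/N_0$ is only of order $\Gamma_N/\Delta_0$. The $T\to0$ regime requires $T\ll\gamma$. For $f=\cos^22\phi$ this scale is $1.6\,\Gamma_N^2/\Delta_0$, which is not exponentially small.

For $f=\cos^22\phi$ on a cylinder we can also dispense with the limit. Let $\eta$, $\Gamma$ and $c$ be arbitrary, and put $n_0=N(0)/N_0$. Then *every gapless solution satisfies*

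$$\frac{\kappa_0}{\kappa_N}=\frac{\sigma_0}{\sigma_N}=\frac{\Gamma_N}{u}\left[Q(m)+(2p-1)\Big(\frac{\pi n_0}{2K}\Big)^2\right]\le Q_*+n_0^2.\tag{23}$$

Here $u=\Gamma/(c^2+\langle C\rangle^2+\langle s\rangle^2)\ge\Gamma_N$, and $m$ is defined in Eq. (25) below.

To see this, note that Eq. (2) gives $\gamma=u\langle C\rangle$ and $\tilde\Delta=\Delta+u\langle s\rangle$, so $u\langle1/\Omega\rangle=1$. The vertex corrections vanish by parity. Both ratios therefore equal

$$\Gamma_N\langle\gamma^2/\Omega^3\rangle=(\Gamma_N/u)\,\big(-\gamma\partial_\gamma\ln\langle1/\Omega\rangle\big),\tag{24}$$

with the derivative taken at fixed $\tilde\Delta$. Write $-\tilde\Delta_{\min}+i\gamma=R_1e^{i\alpha}$ and $\tilde\Delta_{\max}+i\gamma=R_2e^{i\beta}$. The angular average is a standard integral: [14]

$$\langle1/\Omega\rangle=\frac{2K(m)}{\pi\sqrt{R_1R_2}},\qquad m=\cos^2\frac{\alpha+\beta}2.\tag{25}$$

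We have $\gamma\partial_\gamma\ln R_1=\sin^2\alpha$ and $\gamma\partial_\gamma\alpha=\sin\alpha\cos\alpha$, and likewise for $R_2$ and $\beta$. Hence

$$-\gamma\partial_\gamma\ln\langle1/\Omega\rangle=\tfrac12(\sin^2\alpha+\sin^2\beta)+(p-1+m)\cos(\alpha-\beta)=\tfrac12+(p-\tfrac12)\cos(\alpha-\beta).$$

Now use $\cos(\alpha-\beta)=2m-1+2\sin\alpha\sin\beta$, together with $n_0=\gamma\langle1/\Omega\rangle=(2K/\pi)\sqrt{\sin\alpha\sin\beta}$. This gives the equality in Eq. (23). The inequality follows from $p\le1$ and $K\ge\pi/2$. The constant $Q_*$ cannot be lowered, because Eq. (22) approaches it with $n_0\to0$.

Only the distribution of gap values entered this argument. Equation (23) therefore also holds for the in-plane average on a pocket with gap $\Delta_{\rm iso}+\Delta_{\rm ani}\cos2\phi$ and intraband scattering, as in Ref. [9]. In the d-wave case $\alpha=\beta$, the bracket reduces to $E/K$, the known result. [16] It then vanishes like $1/\ln(1/n_0)$ as $n_0\to0$, whereas an extended-s state can retain more than half of its normal-state conductivity.

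The smoothness of the minimum is essential. The model $\Delta_0(|\cos2\phi|-\eta_0)$ of Ref. [8] has a cusp, and its density of gap values is bounded except near the gap maximum. In a gapless solution, the self-energy magnitude $\Sigma$ obeys $\Sigma^2\le u\Gamma$ and $u=1/\langle1/\Omega\rangle\le\Delta_0+\Sigma$. It is thus small for $\Gamma\ll\Delta_0$. Since $\int\gamma^2(\gamma^2+x^2)^{-3/2}dx=2$, we then have $\langle\gamma^2/\Omega^3\rangle=O(1/\Delta_0)$ for $0\le\eta_0\le2/\pi$. That model has no $1/\Gamma$ regime at strictly zero temperature.

*Conclusions.* For shallow accidental nodes and arbitrary nonmagnetic impurities, Eq. (14) gives both residual conductivities from the clean limit to the opening of the gap. The inverse-concentration law proposed in Ref. [8] holds at $T=0$ only where a smooth gap minimum is about to lose its nodes. The peak found in Ref. [9] has a universal height in this limit, and it obeys the sharp bound (23) at any node depth. In $s_\pm$ systems where interband scattering drives a gap minimum through zero, the same curve is traversed in the opposite direction.

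Measurements of $\kappa_0/T$, residual specific heat and normal-state resistivity along one irradiation series would test these results. The signature is a residual heat conductivity near half the Wiedemann–Franz value of the nodal sheets, together with a small residual specific heat.
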